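\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
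\DeclareMathOperator{\dive}{div}

\title[$\Gamma$-expansion for systems of disclinations and dislocations]{$\Gamma$-expansion of the energy of arbitrary systems of wedge disclinations and edge dislocations via the Airy stress function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the energetic equivalence of wedge disclination dipoles and edge dislocations in planar isotropic linearized elasticity.
For finitely many prescribed dipoles in any bounded open set, we compute the energy with an error of optimal order, for every ratio of core radius to dipole length, zero included.
Our main result drops the assumption that the disclinations form dipoles.
We consider all integer distributions of disclinations on a lattice of vanishing spacing, with no core radius, no separation, and no bound on their number.
We prove that a logarithmic energy bound forces convergence to finitely many edge dislocations, and we obtain the expansion by $\Gamma$-convergence up to and including the renormalized energy.
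The same expansion, with different core constants, is proved for the core-radius model of edge dislocations without separation.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Wedge disclinations and edge dislocations are the rotational and the translational defects of planar elasticity in Volterra's classification \cite{V07}.
A disclination stores a finite energy, quadratic in the size of the body, whereas the energy of a dislocation diverges logarithmically at the defect.
Eshelby \cite{Eshelby} observed that the field of an edge dislocation is the limit of the fields of two opposite disclinations approaching each other.
On the triangular lattice, this is the familiar picture of a dislocation as a pair of adjacent sites with five and seven neighbors \cite{SN}.

Cesana, De Luca, and Morandotti \cite{CDM} gave this observation a variational form.
They fix finitely many dipoles of length $h$ in a smooth simply connected domain, and require the Airy stress function to be affine in a core of radius $\ep>h$ around each dipole.
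They prove \cite[Theorem~4.8]{CDM} that, for some function $\ep(h)$ produced by a diagonal argument, the energy has the expansion found by Cermelli and Leoni \cite{CL} for edge dislocations.
Without cores, they obtain the leading order for one dipole at the center of a disk \cite[Proposition~3.3]{CDM}.
The next order for one dipole in a disk has recently been computed from the explicit Green function by Cesana, Morandotti, and Sambo \cite{CMS}; see \cite{BCM} for the dynamics.
In these works the number of disclinations and their pairing are prescribed, and an analysis by $\Gamma$-convergence is explicitly left aside in \cite{CDM}.

For edge dislocations, Garroni, Leoni, and Ponsiglione \cite{GLP} computed the $\Gamma$-limit at leading order under a separation assumption.
This assumption was removed by De Luca, Garroni, and Ponsiglione \cite{DGP} for energies of order $|\log\ep|$, and by Ginster \cite{Ginster} for energies of order $|\log\ep|^2$.
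Discrete and nonlinear models are treated in \cite{ADLPP,ADPP}.
In the first regime these results determine the energy up to $\mathrm{o}(|\log\ep|)$, an error that hides the renormalized energy.
Expansions by $\Gamma$-convergence that reach the renormalized energy are known for scalar models, see \cite{ADGP,BCGO}. We are not aware of one for planar elasticity.

\medskip
\noindent\textbf{Main contributions.}
We use units in which $E/(1-\nu^2)=1$, and set $\kappa\coloneqq1/(8\pi)$.
Our first result, Theorem~\ref{thm:dipoles}, concerns prescribed dipoles with moments $p^j$ at points $x^j$, collected in the measure $\mu=\sum_jp^j\delta_{x^j}$.
In every bounded open set and for \emph{all} small $h$ and $\ep$, their rescaled energy equals
\[
\kappa L(h,\ep)\sum_j|p^j|^2+W(\mu)+\mathrm{O}(h^2+\ep^2).
\]
Here $L$ is an explicit function, equal to $|\log h|$ if $\ep=0$ and to $|\log\ep|-1$ if $\ep\ge h/2$, and $W$ is given by the Green function of the bilaplacian.
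The order of the error is optimal.
Thus \cite[Theorem~4.8]{CDM} holds for every choice of $\ep(h)$, and the core can be removed altogether.

The main result, Theorem~\ref{thm:main}, prescribes nothing about the arrangement of the defects.
We consider two functionals $\F_\ep$. The first is the elastic energy of an arbitrary integer distribution of disclinations on a lattice $\ep\Lambda$, in the spirit of the lattice gas of \cite{Nelson}. The second is the core-radius energy of an arbitrary system of edge dislocations, whose cores may overlap.
For both, sequences with $\F_\ep\le C|\log\ep|$ converge, up to subsequences, to a finite system $\mu$ of edge dislocations with lattice Burgers vectors, and
\begin{equation}\label{intro}
\F_\ep\simeq\kappa|\log\ep|\sum_j\varphi(p^j)+W(\mu)+\sum_j\gamma(p^j)
\end{equation}
in the sense of $\Gamma$-convergence at both orders.
The function $\varphi$ is the relaxed self-energy of \cite{GLP,DGP}. The terms of order one must be replaced by $+\infty$ if $\varphi(p^j)<|p^j|^2$ for some $j$.
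The two models differ only in the core constants $\gamma$, which do not depend on the domain or on the positions.
So the binding of disclinations into dislocations is a consequence of the energy bound, and Eshelby's equivalence holds for the whole $\Gamma$-expansion.
For edge dislocations in the isotropic case, \eqref{intro} adds the next order to the result of \cite{DGP}.

The constants $\gamma$ are defined by a cell formula. We compute them when each defect carries a large enough fixed cost (Corollary~\ref{cor:core}), and we show that otherwise a single dipole need not be the optimal core (Remark~\ref{rem:square}).
We do not treat anisotropic materials or energies much larger than $|\log\ep|$.

\medskip
\noindent\textbf{Outline of the paper and methods.}
Section~\ref{sec:model} introduces the model and the renormalized energy.
Section~\ref{sec:dipoles} treats prescribed dipoles by means of an explicit profile.
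In Section~\ref{sec:gamma} we deduce the $\Gamma$-expansion from a lower bound with bounded error, which is proved in Section~\ref{sec:lower}.

The lower bound uses the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, adapted to elasticity in \cite{DGP}.
In elasticity each annulus loses a constant, and there may be of order $|\log\ep|$ annuli.
We therefore run the construction twice.
Let $X$ be the number of defects plus the energy stored near them.
A first, short run shows that all clusters have zero Frank angle, and that only $\mathrm{O}(X/\log X)$ of them have a nonzero Burgers vector.
The other clusters are invisible at scales above $\ep X^6$, and we discard them.
The second run then loses only $\mathrm{O}(X/\log X)$, which is absorbed by the energy of order $X$ stored near the defects.
Two explicit computations are postponed to the appendices.

\medskip
\textsc{Notation.}
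Throughout, $\Omega\subset\R^2$ is a bounded open set.
We write $B_r(x)$ for open balls, $B_r\coloneqq B_r(0)$, and $A_{a,b}(x)\coloneqq B_b(x)\setminus\overline B_a(x)$.
The set $\M(\Omega)$ consists of the measures $\mu=\sum_{j=1}^Jp^j\delta_{x^j}$ with $J\ge0$, distinct points $x^j\in\Omega$, and $p^j\in\R^2\setminus\{0\}$.
The constant $C$ may change from line to line.

\section{The mechanical model}\label{sec:model}
\subsection{Elastic energy of a system of defects}
Following \cite{CDM}, the Airy stress function in equilibrium with an incompatibility $\theta\in H^{-2}(\Omega)$ is the minimizer in $H^2_0(\Omega)$ of
\[
\I^\theta(v)\coloneqq\frac12\frac{1+\nu}{E}\int_\Omega\big(|\nabla^2v|^2-\nu|\Delta v|^2\big)\,\ud x+\langle\theta,v\rangle,
\]
where $E>0$ is the Young modulus and $\nu\in(-1,\frac12)$ is the Poisson ratio.
If $\Omega$ is smooth and simply connected, this is the traction-free problem \cite[Proposition~1.10]{CDM}. We need neither assumption.

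On $H^2_0(\Omega)$ we use the norm $\|v\|\coloneqq\|\nabla^2v\|_{L^2}=\|\Delta v\|_{L^2}$.
In our units the quadratic part of $\I^\theta$ is $\frac12\|v\|^2$.
Let $v^\theta\in H^2_0(\Omega)$ solve $\Delta^2v^\theta=\theta$. Then the Airy function is $-v^\theta$, and the stored energy is
\begin{equation}\label{energy}
\E(\theta)\coloneqq\frac12\|v^\theta\|^2=\max_{w\in H^2_0(\Omega)}\Big\{\langle\theta,w\rangle-\frac12\|w\|^2\Big\}=-\min\I^\theta.
\end{equation}
A disclination with Frank angle $s$ at $y$ corresponds to $\theta=s\delta_y$.
For $\mu\in\M(\Omega)$, the distribution $-\dive\mu$, which acts as $w\mapsto\sum_jp^j\cdot\nabla w(x^j)$, describes edge dislocations at the points $x^j$.
Their Burgers vectors $b^j$ are the counterclockwise rotations of $p^j$ by $\pi/2$, so $p^j=\Pi(b^j)$ in the notation of \cite{CDM}.
For a finite set $P$ and $\ep\ge0$ we put
\[
\Aa_\ep(P)\coloneqq\{w\in H^2_0(\Omega): w\text{ is affine in }B_\ep(y)\text{ for every }y\in P\}.
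\]
In particular, $\Aa_0(P)=H^2_0(\Omega)$.

\subsection{Self-energy and renormalized energy}
Let $\bar v(x)\coloneqq\kappa|x|^2\log|x|$, so that $\Delta^2\bar v=\delta_0$, and write
\[
G(x,y)\coloneqq v^{\delta_y}(x)=\bar v(x-y)+H(x,y).
\]
The function $H$ is continuous, symmetric, and biharmonic in each variable. It solves the elliptic equation $(\Delta_x^2+\Delta_y^2)H=0$, so it is smooth in $\Omega\times\Omega$.
Set $H^{ij}\coloneqq G$ for $i\ne j$ and $H^{jj}\coloneqq H$. For $\mu\in\M(\Omega)$ we define
\begin{equation}\label{ren}
W(\mu)\coloneqq\frac12\sum_{i,j=1}^J(p^i\cdot\nabla_x)(p^j\cdot\nabla_y)H^{ij}(x^i,x^j),\qquad
v^\mu\coloneqq\sum_{j=1}^Jp^j\cdot\nabla_yG(\cdot,x^j).
\end{equation}
We call $W$ the \emph{renormalized energy}. The function $-v^\mu$ is the Airy function of the dislocations.

If $\vartheta\in H^{-2}(\R^2)$ has compact support, then $\bar v*\vartheta\in H^2_\loc(\R^2)$, and we set
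\[
S(\vartheta)\coloneqq\tfrac12\langle\vartheta,\bar v*\vartheta\rangle.
\]
We call $\langle\vartheta,1\rangle$ the \emph{charge} of $\vartheta$ and $\langle\vartheta,x\rangle\in\R^2$ its \emph{moment}.
For $r>0$ and $z\in\R^2$, the rescaling $\vartheta_{r,z}$ is defined by $\langle\vartheta_{r,z},w\rangle\coloneqq r^{-1}\langle\vartheta,w(z+r\,\cdot)\rangle$.
Suppose that $\vartheta$ has charge zero and moment $p$. Then $\vartheta_{r,z}\to-\dive(p\delta_x)$ as $r\to0$ and $z\to x$.
Since $\bar v(rx)=r^2\bar v(x)+\kappa r^2|x|^2\log r$ and $\langle\vartheta\otimes\vartheta,|x-y|^2\rangle=-2|p|^2$, we also have
\begin{equation}\label{scaling}
S(\vartheta_{r,z})=S(\vartheta)-\kappa|p|^2\log r.
\end{equation}

If $\theta\in H^{-2}(\Omega)$ has compact support, then $v^\theta(x)=\bar v*\theta(x)+\langle\theta,H(x,\cdot)\rangle$. This is clear for smooth $\theta$ and follows in general by mollification.
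Hence, if $\theta=\sum_j\theta^j$ and the $\theta^j$ have disjoint compact supports in $\Omega$, then
\begin{equation}\label{split}
\E(\theta)=\sum_jS(\theta^j)+\frac12\sum_j\langle\theta^j,f^j\rangle,\qquad f^j(x)\coloneqq\sum_i\langle\theta^i,H^{ji}(x,\cdot)\rangle.
\end{equation}
Away from the supports of the $\theta^i$ with $i\ne j$, the function $f^j$ is biharmonic and equals $v^\theta-\bar v*\theta^j$.

\begin{lemma}\label{lem:split}
Let $\mu\in\M(\Omega)$. For each $j$, let $\theta^j_n\in H^{-2}(\Omega)$ have supports shrinking to $x^j$ and converge to $-\dive(p^j\delta_{x^j})$ in $\Dcal'(\Omega)$. Then $\theta_n\coloneqq\sum_j\theta_n^j$ satisfies
\[
\E(\theta_n)=\sum_jS(\theta_n^j)+W(\mu)+\mathrm{o}(1),\qquad v^{\theta_n}\to v^\mu\quad\text{in }C^\infty_\loc(\Omega\setminus\spt\mu).
\]
\end{lemma}
\begin{proof}
By the Banach--Steinhaus theorem, the sequences $\theta^j_n$ are equicontinuous on $C^\infty(\Omega)$ and converge uniformly on its compact subsets.
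Thus $f^j_n\to\sum_ip^i\cdot\nabla_yH^{ji}(\cdot,x^i)$ smoothly near $x^j$, and we can pass to the limit in the last sum of \eqref{split}.
The same argument applies to $v^{\theta_n}(x)=\langle\theta_n,G(x,\cdot)\rangle$ for $x$ away from $\spt\mu$.
\end{proof}

\section{Finite systems of disclination dipoles}\label{sec:dipoles}
Fix $\mu\in\M(\Omega)$ and let $e^j\coloneqq p^j/|p^j|$. The system of dipoles of length $h$, divided by $h$, is
\[
\theta_h\coloneqq\sum_j\frac{|p^j|}{h}\big(\delta_{x^j+\frac h2e^j}-\delta_{x^j-\frac h2e^j}\big),\qquad\theta_0\coloneqq-\dive\mu.
\]
For small $h,\ep\ge0$, not both zero, we define
\begin{equation}\label{Ehe}
\E_{h,\ep}(\mu)\coloneqq\max_{w\in\Aa_\ep(\spt\mu)}\Big\{\langle\theta_h,w\rangle-\frac12\|w\|^2\Big\}.
\end{equation}
If $h<\ep$, the averaged difference quotients used in \cite[Remark~3.7]{CDM} equal $\langle\theta_h,w\rangle$ on $\Aa_\ep(\spt\mu)$, because $w$ is affine in the cores.
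So in this range $-\E_{h,\ep}(\mu)$ is the minimum studied in \cite[Theorem~4.8]{CDM}, and it does not depend on $h$.

\begin{theorem}\label{thm:dipoles}
There exist $r_0,C>0$, depending on $\Omega$ and $\mu$, such that, whenever $h,\ep\ge0$ and $0<r\coloneqq\max\{h/2,\ep\}\le r_0$,
\[
\Big|\E_{h,\ep}(\mu)-\kappa L(h,\ep)\sum_j|p^j|^2-W(\mu)\Big|\le C(h^2+\ep^2),
\]
where
\[
L(h,\ep)\coloneqq\begin{cases}\displaystyle\log\frac1h+\log\Big(1+\frac{4\ep^2}{h^2}\Big)-\frac{4\ep^2}{h^2}&\text{if }\ep\le h/2,\\[3mm]
\displaystyle\log\frac1\ep-1&\text{if }\ep\ge h/2.\end{cases}
\]
Moreover, the maximizers in \eqref{Ehe} converge to $v^\mu$ in $H^2_\loc(\Omega\setminus\spt\mu)$ as $r\to0$.
\end{theorem}

The proof uses the field of one dipole around a traction-free hole in the plane. The following lemma is proved in Appendix~\ref{app:profile}.

\begin{lemma}\label{lem:profile}
For every $t\in[0,1]$ there is an odd $\vartheta^t\in H^{-2}(\R^2)$, supported in $\overline B_1$, with charge zero and moment $e_1$, such that:
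\begin{itemize}
\item[(a)] $\langle\vartheta^t,w\rangle=\frac12(w(e_1)-w(-e_1))$ for every $w\in H^2_\loc(\R^2)$ that is affine in $B_{\sqrt t}$;
\item[(b)] $\bar v*\vartheta^t$ is affine in $B_{\sqrt t}$, and $|\bar v*\vartheta^t+\partial_1\bar v|\le C/|x|$ for $|x|\ge2$, with $C$ independent of $t$;
\item[(c)] $S(\vartheta^t)=\kappa\big(\log\frac{1+t}2-t\big)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dipoles}]
Let $t\coloneqq\ep^2/r^2$. Let $\theta^j$ be obtained from $|p^j|\vartheta^t$ by rotating $e_1$ to $e^j$ and then rescaling with parameters $r$ and $x^j$. Put $\theta\coloneqq\sum_j\theta^j$.
By (c) and \eqref{scaling}, $S(\theta^j)=\kappa|p^j|^2L(h,\ep)$.
By (a), $\theta$ and $\theta_h$ agree on $\Aa_\ep(\spt\mu)$.
Hence the maximizer $w_{h,\ep}$ is the orthogonal projection of $v^\theta$ onto this space, and
\begin{equation}\label{proj}
\E_{h,\ep}(\mu)=\E(\theta)-\tfrac12\|v^\theta-w_{h,\ep}\|^2.
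\end{equation}

Fix $d>0$ such that the balls $\overline B_{2d}(x^j)$ are disjoint and contained in $\Omega$, and let $r\le d/2$.
Set $g^j\coloneqq\bar v*\theta^j+p^j\cdot\nabla\bar v(\cdot-x^j)$.
Under rescaling, the two summands produce affine terms proportional to $\log r$, and these cancel. So (b) gives $|g^j|\le Cr^2$ outside $B_d(x^j)$.
Let $f$ be biharmonic near $\overline B_{2d}(x^j)$, and let $\chi\in C_c^\infty(B_{2d}(x^j))$ equal $1$ in $B_d(x^j)$. Since $\Delta^2(\chi f)=0$ in $B_d(x^j)$,
\begin{equation}\label{multipole}
|\langle\theta^j,f\rangle-p^j\cdot\nabla f(x^j)|=\Big|\int g^j\Delta^2(\chi f)\,\ud x\Big|\le Cr^2\|f\|_{C^4(\overline B_{2d}(x^j))}.
\end{equation}
We apply this to the kernels $H^{ji}(x,\cdot)$ and to their derivatives in $x$. The functions in \eqref{split} then satisfy
\[
f^j=\sum_ip^i\cdot\nabla_yH^{ji}(\cdot,x^i)+\mathrm{O}(r^2)\qquad\text{in }C^4(\overline B_{2d}(x^j)).
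\]
Applying \eqref{multipole} once more, to $f^j$, we obtain $\E(\theta)=\kappa L(h,\ep)\sum_j|p^j|^2+W(\mu)+\mathrm{O}(r^2)$.

It remains to bound the last term in \eqref{proj}, which vanishes if $\ep=0$.
If $\ep>0$, let $T^j$ be the first-order Taylor polynomial of $f^j$ at $x^j$, and let $\eta\in C_c^\infty(B_2)$ equal $1$ in $B_1$.
By (b), the function
\[
v^\theta-\sum_j\eta\Big(\frac{\cdot-x^j}{\ep}\Big)(f^j-T^j)
\]
belongs to $\Aa_\ep(\spt\mu)$. The subtracted term has a bounded Hessian and is supported in a set of area at most $C\ep^2$. Thus $\|v^\theta-w_{h,\ep}\|\le C\ep$, and the expansion follows.
Finally, \eqref{multipole} applied to $G(x,\cdot)$ and its derivatives in $x$, with $d$ arbitrarily small, shows that $v^\theta\to v^\mu$ in $C^\infty_\loc(\Omega\setminus\spt\mu)$.
\end{proof}

\begin{remark}
The order of the error cannot be improved. Let $\Omega=B_1$ and $\mu=p\delta_0$.
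For $h\le2\ep$, the difference $\E_{h,\ep}(\mu)-\kappa|p|^2L(h,\ep)$ equals $2\kappa|p|^2\ep^2/(1+\ep^2)$ by \cite[Lemma~3.6]{CDM}.
For $\ep=0$, it equals $\kappa|p|^2\log(1+h^2/4)$ by the formula for a dipole in the disk in \cite[Section~2]{CMS}.
\end{remark}

\section{Limits for arbitrary systems of defects}\label{sec:gamma}
\subsection{The two models}
Let $\Lambda\subset\R^2$ be a Bravais lattice whose shortest nonzero vectors have length $1$.
In both models $P$ is any finite set such that $\overline B_\ep(y)\subset\Omega$ for every $y\in P$. The parameter $\lambda$ is a fixed cost per defect.

\smallskip
\noindent\emph{Model} (d)\emph{: disclinations.}
We take $P\subset\ep\Lambda$ and Frank angles $n_y\in\Z\setminus\{0\}$; a different unit of angle only multiplies the elastic energy by a constant. As for the dipoles, we divide the source by the length scale. For $\lambda\ge0$ we set
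\[
\theta^\circ=\frac1\ep\sum_{y\in P}n_y\delta_y,\qquad M\coloneqq\sum_{y\in P}|n_y|,\qquad\F_\ep(\theta^\circ)\coloneqq\E(\theta^\circ)+\lambda M.
\]
For $\lambda=0$ this is the purely elastic energy, with no regularization.

\smallskip
\noindent\emph{Model} (e)\emph{: edge dislocations.}
We take $\beta=\sum_{y\in P}p_y\delta_y$ with $p_y\in\Lambda\setminus\{0\}$. For $\lambda>0$ we set
\[
\theta^\circ=-\dive\beta,\qquad M\coloneqq\sum_{y\in P}|p_y|,\qquad
\F_\ep(\theta^\circ)\coloneqq\max_{w\in\Aa_\ep(P)}\Big\{\sum_{y\in P}p_y\cdot\nabla w(y)-\frac12\|w\|^2\Big\}+\lambda M.
\]
When the cores are disjoint, the maximum is $\E_{0,\ep}(\beta)$.

\smallskip
In both models we set $\F_\ep\coloneqq+\infty$ on all other distributions. The next definition allows us to treat the models together.

\begin{definition}
An \emph{$\ep$-state} consists of data $P,\theta^\circ,M$ as above, with no reference to $\Omega$, and of a distribution $\theta\in H^{-2}(\R^2)$.
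In model (d) we require $\theta=\theta^\circ$.
In model (e) we require
\[
\langle\theta,w\rangle=\sum_{y\in P}p_y\cdot\nabla w(y)\qquad\text{for all }w\in H^2(\R^2)\text{ that are affine in each }B_\ep(y),\ y\in P.
\]
We denote the state by $\theta$ and call $M$ its \emph{mass}. The state is \emph{in $\Omega$} if $\overline B_\ep(y)\subset\Omega$ for all $y\in P$.
\end{definition}

The following properties are immediate from the definition.
\begin{itemize}
\item[(S1)] $\spt\theta\subset\bigcup_{y\in P}\overline B_\ep(y)$ and $\#P\le M$.
\item[(S2)] If $P$ is split into parts at mutual distance greater than $2\ep$, then $\theta$ splits into a sum of $\ep$-states. Conversely, such a sum is an $\ep$-state. Masses add.
\item[(S3)] The charge of $\theta$ lies in $\ep^{-1}\Z$. If it is zero, the moment lies in $\Lambda$. In model (e) the charge is zero and the moment is $\beta(\R^2)$.
\item[(S4)] For $z\in\ep\Lambda$, the map $\vartheta\mapsto\vartheta_{\ep,z}$ is a mass-preserving bijection from $1$-states to $\ep$-states.
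\end{itemize}
Moreover,
\begin{equation}\label{Fmin}
\F_\ep(\theta^\circ)=\min\{\E(\theta)+\lambda M:\theta\text{ is an $\ep$-state in $\Omega$ associated with }\theta^\circ\}.
\end{equation}
Indeed, in model (e) the inequality ``$\le$'' follows from \eqref{energy}.
If $w$ is the maximizer defining $\F_\ep$, its Euler--Lagrange equation shows that $\theta\coloneqq\Delta^2w|_\Omega$ is supported in the closed cores and is a state. It satisfies $v^\theta=w$ and gives equality.

\subsection{The $\Gamma$-expansion}
Let $\M_\Lambda(\Omega)$ be the set of $\mu\in\M(\Omega)$ with all $p^j\in\Lambda$. As in \cite{GLP,DGP}, let
\[
\varphi(p)\coloneqq\min\Big\{\sum_i|q_i|^2:q_i\in\Lambda,\ \sum_iq_i=p\Big\},\qquad\Phi(\mu)\coloneqq\sum_j\varphi(p^j).
\]
Since $\varphi(p)\le C|p|$, the set $\Lambda_*\coloneqq\{p\in\Lambda\setminus\{0\}:\varphi(p)=|p|^2\}$ is finite.
For the triangular lattice it consists of the six unit vectors. For $\Z^2$ it consists of the eight vectors with $\max\{|p_1|,|p_2|\}=1$.
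For $p\in\Lambda_*$ we define the \emph{core energy}
\begin{equation}\label{cell}
\gamma(p)\coloneqq\inf\{S(\vartheta)+\lambda M:\vartheta\text{ is a $1$-state with mass $M$, charge $0$, and moment }p\}.
\end{equation}
Competitors exist for every $p\in\Lambda\setminus\{0\}$: take $\delta_p-\delta_0$ in model (d), and a rotation of $|p|\vartheta^1$ in model (e). Finally, we set
\[
\W(\mu)\coloneqq\begin{cases}W(\mu)+\sum_j\gamma(p^j)&\text{if }p^j\in\Lambda_*\text{ for every }j,\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Consider model \textup{(d)} with $\lambda\ge0$ or model \textup{(e)} with $\lambda>0$. Then $\gamma$ is finite on $\Lambda_*$, and the following statements hold for every sequence $\ep_n\to0$, with convergence understood in $\Dcal'(\Omega)$.
\begin{itemize}
\item[(i)] If $\F_{\ep_n}(\theta_n^\circ)\le C|\log\ep_n|$, then a subsequence of $\theta_n^\circ$ converges to $-\dive\mu$ for some $\mu\in\M_\Lambda(\Omega)$.
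\item[(ii)] The functionals $\F_{\ep_n}/|\log\ep_n|$ $\Gamma$-converge sequentially to the functional equal to $\kappa\Phi(\mu)$ at $-\dive\mu$, for $\mu\in\M_\Lambda(\Omega)$, and to $+\infty$ elsewhere.
\item[(iii)] Let $\mu\in\M_\Lambda(\Omega)$. If $\theta_n^\circ\to-\dive\mu$, then
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\big(\F_{\ep_n}(\theta_n^\circ)-\kappa\Phi(\mu)|\log\ep_n|\big)\ge\W(\mu).
\end{equation}
There is a sequence $\theta_n^\circ\to-\dive\mu$ along which the difference in \eqref{liminf} converges to $\W(\mu)$.
\item[(iv)] Let $\theta_n^\circ\to-\dive\mu$. If the difference in \eqref{liminf} is bounded above, then the masses $M_n$, and hence the numbers of defects, are bounded. If it converges to $\W(\mu)<+\infty$, then the equilibrium Airy functions converge to $-v^\mu$ in $H^2_\loc(\Omega\setminus\spt\mu)$.
\end{itemize}
\end{theorem}

The theorem rests on the following estimate, which is proved in Section~\ref{sec:lower}.

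\begin{proposition}\label{prop:lower}
Let $\ep_n\to0$, and let $\theta_n$ be $\ep_n$-states in $\Omega$ with $\E(\theta_n)+\lambda M_n\le C|\log\ep_n|$.
Then, along a subsequence, $\theta_n$ and $\theta_n^\circ$ converge in $\Dcal'(\Omega)$ to $-\dive\mu$ for some $\mu\in\M_\Lambda(\Omega)$.
Moreover, there are $c,C,\rho_0>0$ such that, along this subsequence and for every $\rho\in(0,\rho_0)$,
\begin{equation}\label{key}
\liminf_{n\to\infty}\big(\E(\theta_n)+\lambda M_n-cM_n-\kappa\Phi(\mu)|\log\ep_n|\big)\ge\kappa\sum_j\big(|p^j|^2-\varphi(p^j)\big)\log\frac1\rho-C.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) and the lower bound in (ii) follow from \eqref{Fmin} and Proposition~\ref{prop:lower}.

\smallskip
\emph{Step 1: upper bounds.}
Let $\mu\in\M_\Lambda(\Omega)$, and let $\vartheta^j$ be $1$-states with charge zero, moment $p^j$, and mass $M^j$. Choose $z^j_\ep\in\ep\Lambda$ converging to $x^j$.
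For small $\ep$, the sum $\theta_\ep\coloneqq\sum_j\vartheta^j_{\ep,z^j_\ep}$ is an $\ep$-state in $\Omega$. By Lemma~\ref{lem:split} and \eqref{scaling},
\begin{equation}\label{upper}
\F_\ep(\theta_\ep^\circ)\le\kappa|\log\ep|\sum_j|p^j|^2+W(\mu)+\sum_j\big(S(\vartheta^j)+\lambda M^j\big)+\mathrm{o}(1).
\end{equation}
By Taylor's formula, $\theta_\ep^\circ\to-\dive\mu$ in the norm dual to $\|\nabla^2w\|_\infty$ on $C_c^\infty(\Omega)$. We may therefore use diagonal arguments.

To get the upper bound in (ii), decompose each $p^j$ optimally as in the definition of $\varphi$, and place the summands at distinct points near $x^j$. Apply \eqref{upper} to the resulting measure, and let the points tend to $x^j$.

If $\gamma(p)=-\infty$ for some $p\in\Lambda_*$, then \eqref{upper} with $\mu=p\delta_x$ and a diagonal argument give a sequence that contradicts \eqref{key}. So $\gamma$ is finite.
If $\W(\mu)<+\infty$, almost optimal choices of $\vartheta^j$ in \eqref{upper} give the upper bound in (iii).
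If $\W(\mu)=+\infty$, any sequence converging to $-\dive\mu$ will do, once \eqref{liminf} is proved.

\smallskip
\emph{Step 2: lower bound in \textup{(iii)}.}
Passing to a subsequence, we may assume that the difference in \eqref{liminf} converges to its lower limit and is bounded above. Let $\theta_n$ attain the minimum in \eqref{Fmin}.
By Proposition~\ref{prop:lower}, along a further subsequence $\theta_n\to-\dive\mu$ and $M_n$ is bounded. Letting $\rho\to0$ in \eqref{key} shows that every $p^j$ lies in $\Lambda_*$.
We may also assume that $\#P_n$ is constant and that the points of $P_n$ converge in $\overline\Omega$.

Let $\theta_n^j$ be the state formed by the points that converge to $x^j$.
For large $n$ it is the product of $\theta_n$ and a fixed cutoff, so $\theta_n^j\to-\dive(p^j\delta_{x^j})$.
By (S3), for large $n$ it has charge zero and moment $p^j$.
Let $\theta_n'\coloneqq\sum_j\theta_n^j$. By (S4), \eqref{scaling}, \eqref{cell}, and Lemma~\ref{lem:split},
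\begin{equation}\label{mainpart}
\E(\theta_n')+\lambda M_n\ge\kappa\Phi(\mu)|\log\ep_n|+\W(\mu)+\mathrm{o}(1).
\end{equation}
The remainder $\theta_n-\theta_n'$ converges to zero in $\Dcal'(\Omega)$, and it vanishes in a fixed neighborhood of $\spt\mu$ for large $n$. With $v_n\coloneqq v^{\theta_n-\theta_n'}$ we have
\[
\E(\theta_n)=\E(\theta_n')+\langle\theta_n',v_n\rangle+\tfrac12\|v_n\|^2.
\]
The functions $v_n$ are biharmonic in that neighborhood, and the $\theta_n'$ are equicontinuous. Interior estimates thus give $|\langle\theta_n',v_n\rangle|\le C\|v_n\|$.
By \eqref{mainpart} and the assumed upper bound, $\|v_n\|$ is bounded.
Every weak limit of $v_n$ is a biharmonic function in $H^2_0(\Omega)$, hence zero.
So $v_n\to0$ smoothly near $\spt\mu$, and $\langle\theta_n',v_n\rangle\to0$. We conclude that
\begin{equation}\label{final}
\F_{\ep_n}(\theta_n^\circ)-\kappa\Phi(\mu)|\log\ep_n|\ge\W(\mu)+\tfrac12\|v_n\|^2+\mathrm{o}(1),
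\end{equation}
which proves \eqref{liminf}.

\smallskip
\emph{Step 3: proof of \textup{(iv)}.}
By Step 2, every subsequence has a further subsequence with bounded masses, so $M_n$ is bounded.
If the difference converges to $\W(\mu)$, then \eqref{final} gives $\|v_n\|\to0$ along that subsequence. By Lemma~\ref{lem:split}, $v^{\theta_n}=v^{\theta_n'}+v_n\to v^\mu$ in $H^2_\loc(\Omega\setminus\spt\mu)$. The limit does not depend on the subsequence.
\end{proof}

\begin{remark}
The two structural assumptions cannot be dropped.
Without quantization, a dipole with moment $p$ can be replaced by $k$ nearby dipoles with moment $p/k$. By Theorem~\ref{thm:dipoles} this divides the logarithmic term by $k$, so the limit in (ii) would vanish.
In model (e) with $\lambda=0$, a ball $B_\rho(x)$ can be covered at no cost by the cores of pairs of opposite dislocations with arbitrarily close centers. This lowers the energy of $p\delta_x$ to at most $\E_{0,\rho}(p\delta_x)$, and again the limit would vanish.
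\end{remark}

\subsection{The core energy}
When defects are expensive enough, the optimal core is a single dipole or a single dislocation, and the expansion is fully explicit.

\begin{corollary}\label{cor:core}
There is $\lambda_0=\lambda_0(\Lambda)$ such that, for $\lambda\ge\lambda_0$ and $p\in\Lambda_*$,
\[
\gamma(p)=2\lambda-\kappa|p|^2\log|p|\quad\text{in model \textup{(d)}},\qquad\gamma(p)=\lambda|p|-\kappa|p|^2\quad\text{in model \textup{(e)}}.
\]
\end{corollary}
\begin{proof}
In model (d) the least mass of a competitor in \eqref{cell} is $M_0=2$. It is attained only by the translates of $\delta_p-\delta_0$, for which $S=-\bar v(p)$.

In model (e) the least mass is $M_0=|p|$. If it is attained, all $p_y$ are positive multiples of $p$. Since $\varphi(p)=|p|^2$, the set $P$ is then a single point, say the origin.
For such a state $\vartheta$ and $x\in\Omega$, we have $\E(\vartheta_{\ep,x})\ge\E_{0,\ep}(p\delta_x)$.
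Lemma~\ref{lem:split}, \eqref{scaling}, and Theorem~\ref{thm:dipoles} give $S(\vartheta)\ge-\kappa|p|^2$. Equality holds for a rotation of $|p|\vartheta^1$.

The possible masses form a discrete set, so all other competitors have $M\ge M_0+c$ for some $c>0$.
Let $\gamma_1$ be the core energy for $\lambda=1$, which is finite. For $\lambda\ge1$ these competitors satisfy $S+\lambda M\ge\gamma_1(p)+(\lambda-1)(M_0+c)$.
For large $\lambda$ this exceeds the stated value. Since $\Lambda_*$ is finite, $\lambda_0$ can be chosen independent of $p$.
\end{proof}

\begin{remark}\label{rem:square}
The first formula can fail for $\lambda=0$. Let $\Lambda=\Z^2$ and $p=e_1+e_2$. The states
\[
\vartheta_k\coloneqq(\delta_{e_1}-\delta_0)+(\delta_{kp+e_2}-\delta_{kp})
\]
have moment $p$, and $S(\vartheta_k)\to-\partial_1\partial_2\bar v(p)=-\kappa$ as $k\to\infty$, because $\partial_1\partial_2\bar v$ is $0$-homogeneous.
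This is less than $S(\delta_p-\delta_0)=-\kappa\log2$.
We do not know whether, for $\lambda=0$, the nearest-neighbor dipole is the optimal core on the triangular lattice.
\end{remark}

\section{The lower bound}\label{sec:lower}
This section contains the proof of Proposition~\ref{prop:lower}.
Given an $\ep$-state $\theta$ in $\Omega$, we let $\sigma\coloneqq\nabla^2v^\theta$, extended by zero, and $e(A)\coloneqq\frac12\int_A|\sigma|^2\,\ud x$. Thus $e(\R^2)=\E(\theta)$ and
\begin{equation}\label{weak}
\langle\theta,w\rangle=\int\sigma:\nabla^2w\,\ud x\qquad\text{for every }w\in C^{1,1}_c(\Omega).
\end{equation}

\subsection{Annuli and growing balls}
Let $\ell(T)\coloneqq\log T-\frac{T^2-1}{T^2+1}$. Note that $\ell(2)>0$ and $\ell(T)\ge\log T-1$.
The test function in the next lemma is, up to sign, the minimizer found in \cite[Lemma~3.6]{CDM}. Its properties are verified in Appendix~\ref{app:annulus}.

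\begin{lemma}\label{lem:annulus}
Let $0<a<b$ and $z,p\in\R^2$. There is $\psi\in C^{1,1}(\R^2)$ that vanishes outside $B_b(z)$, is affine in $B_a(z)$ with gradient $2\kappa\ell(b/a)p$, and satisfies $\|\nabla^2\psi\|_\infty\le C|p|/a$. For every square-integrable matrix field $\sigma'$,
\begin{equation}\label{dual}
\frac12\int_{A_{a,b}(z)}|\sigma'|^2\,\ud x\ge\int\sigma':\nabla^2\psi\,\ud x-\kappa\ell(b/a)|p|^2.
\end{equation}
\end{lemma}

We use a discrete version of the ball construction.
To \emph{merge} a finite family of closed balls, we replace two intersecting balls by a closed ball that contains both and whose radius is the sum of their radii. We repeat this until the balls are disjoint.
Given a disjoint family $\Bc_0$, we obtain $\Bc_{k+1}$ from $\Bc_k$ by doubling each ball about its center and then merging.
The sum of the radii doubles at each step, and each ball of $\Bc_k$ lies in exactly one ball of $\Bc_{k+1}$.

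We call $B\in\Bc_k$ \emph{free} if its double $2B$ takes part in no merging. At most $2(\#\Bc_k-\#\Bc_{k+1})$ balls of $\Bc_k$ are not free.
If $B$ is free, then $2B\setminus B\subset\bigcup\Bc_{k+1}\setminus\bigcup\Bc_k$. Hence these annuli, taken over all $k$, are pairwise disjoint and do not meet $\bigcup\Bc_0$.

\subsection{Reduction to few dislocations}
The next lemma replaces an arbitrary state by a system of dislocations whose number is small compared with the cost of the original defects.

\begin{lemma}\label{lem:reduction}
There is a universal constant $C$ with the following property. For every $\ep$-state $\theta$ in $\Omega$ there exist a closed set $U\supset\bigcup_{y\in P}\overline B_\ep(y)$ and a measure $\hat\mu\in\M_\Lambda(\Omega)$ with $m$ atoms such that, with
\[
X\coloneqq2+M+e(U),\qquad\tau\coloneqq C\ep X^6,
\]
the following hold:
\begin{itemize}
\item[(a)] $m\le CX/\log X$ and $|\hat\mu|(\Omega)\le CX^3$;
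\item[(b)] if $w\in C^{1,1}_c(\Omega)$ and $\dist(\spt w,\partial\Omega)>\tau$, then each of
\[
\langle\theta,w\rangle,\qquad\langle\theta^\circ,w\rangle,\qquad\int_{\Omega\setminus U}\sigma:\nabla^2w\,\ud x
\]
differs from $\int\nabla w\cdot\ud\hat\mu$ by at most $\tau\|\nabla^2w\|_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N\coloneqq\#P$. If $N=0$ we take $U=\emptyset$ and $\hat\mu=0$, so assume $N\ge1$.

\smallskip
\emph{Step 1: a scale at which all clusters have zero charge.}
Let $U_\delta\coloneqq\bigcup_{y\in P}\overline B_\delta(y)$, and let $C_0\ge4$ be a constant to be fixed.
Since $\delta\mapsto e(U_\delta)$ is continuous and bounded, there is $\delta\ge4\ep$ such that
\[
\delta=C_0\ep\,\big(N+e(U_\delta)\big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_{U_\delta}|\sigma|\,\ud x\le C\delta\sqrt{Ne(U_\delta)}\le C\delta\big(N+e(U_\delta)\big)=\frac{C\delta^2}{C_0\ep}.
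\end{equation}
Let $\Bc_0$ be obtained by merging the balls $\overline B_\delta(y)$, $y\in P$. Run the construction up to level $K\coloneqq\lceil\log_2(N+1)\rceil$, and set $U\coloneqq\bigcup\Bc_K$.
The sum of the radii in $\Bc_K$ is $r\coloneqq2^KN\delta$. Since $U_\delta\subset U$ and $N\le M$,
\begin{equation}\label{sizes}
\delta\le C_0\ep X,\qquad r\le4X^2\delta,\qquad\int_{U_\delta}|\sigma|\,\ud x\le C\delta X.
\end{equation}

Let $B$ be a ball of some $\Bc_k$, and let $z_B$ be its center.
By mollifying the indicator function of $\bigcup_{y\in P\cap B}B_{3\delta/4}(y)$, we obtain a cutoff $\chi_B$ that equals $1$ on $\bigcup_{y\in P\cap B}B_{\delta/2}(y)$, is supported in $U_\delta\cap B$, and satisfies $|\nabla^i\chi_B|\le C\delta^{-i}$ for $i\le2$.
By (S2), $\chi_B\theta$ is an $\ep$-state.
If $B\subset\Omega$, then \eqref{weak} and \eqref{L1} give
\[
|\langle\theta,\chi_B\rangle|\le C\delta^{-2}\int_{U_\delta}|\sigma|\,\ud x\le\frac{C}{C_0\ep}.
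\]
We fix $C_0$ so that the right-hand side is less than $1/\ep$.
By (S3), $\chi_B\theta$ then has charge zero and moment $p(B)\in\Lambda$.
The moment $p(B)$ is the sum of the moments of the balls of any lower level contained in $B$. We define
\[
\hat\mu\coloneqq\sum_{B\in\Bc_K,\ B\subset\Omega}p(B)\delta_{z_B}.
\]

\smallskip
\emph{Step 2: few clusters have a nonzero moment.}
Let $B\in\Bc_k$ be free, with $2B\subset\Omega$ and $p(B)\ne0$.
Let $\psi$ be given by Lemma~\ref{lem:annulus} for the annulus $2B\setminus B$ and the vector $p(B)$.
Then $\langle\theta,\psi\rangle=2\kappa\ell(2)|p(B)|^2$. By \eqref{weak} and \eqref{dual}, $e(2B\setminus B)\ge\kappa\ell(2)$.

Each of the $m$ balls of $\Bc_K$ that carry an atom of $\hat\mu$ contains, at every level, a ball with nonzero moment. Summing over the free ones, we get
\[
e(U)\ge\kappa\ell(2)\sum_{k=0}^{K-1}\big(m-2(\#\Bc_k-\#\Bc_{k+1})\big)\ge\kappa\ell(2)(Km-2N).
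\]
Hence $m\le CX/\log(N+1)$. This proves the bound on $m$ if $N\ge\sqrt X$. Otherwise $m\le N<\sqrt X\le CX/\log X$.

\smallskip
\emph{Step 3: the remaining estimates.}
Testing \eqref{weak} with the components of $\chi_B(x)(x-z_B)$ gives $|p(B)|\le Cr\delta^{-2}\int_{U_\delta\cap B}|\sigma|\,\ud x$. By \eqref{sizes}, $|\hat\mu|(\Omega)\le CX^3$.

We take the constant in $\tau$ so large that $\tau\ge2r$. Let $w$ be as in (b). Then every $B\in\Bc_K$ that meets $\spt w$ lies in $\Omega$.
For such $B$, let $T_B$ be the first-order Taylor polynomial of $w$ at $z_B$. We have
\[
\langle\theta,\chi_BT_B\rangle=p(B)\cdot\nabla w(z_B),\qquad|\nabla^2(\chi_B(w-T_B))|\le C(r/\delta)^2\|\nabla^2w\|_\infty.
\]
Summing over these balls and using \eqref{weak} and \eqref{sizes}, we find
\[
\Big|\langle\theta,w\rangle-\int\nabla w\cdot\ud\hat\mu\Big|\le C\Big(\frac r\delta\Big)^2\delta X\|\nabla^2w\|_\infty\le C\ep X^6\|\nabla^2w\|_\infty.
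\]
Since $|U|\le\pi r^2$, we have $\int_U|\sigma|\,\ud x\le Cr\sqrt X\le C\ep X^6$. This gives the estimate for the integral over $\Omega\setminus U$.
In model (d), $\theta^\circ=\theta$. In model (e), $p(B)=\beta(B)$, so the error for $\theta^\circ$ is at most $Mr\|\nabla^2w\|_\infty\le C\ep X^6\|\nabla^2w\|_\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
We apply Lemma~\ref{lem:reduction} to each $\theta_n$ and omit the index $n$. We write $\tilde e(A)\coloneqq e(A\setminus U)$, so that $\E(\theta)=e(U)+\tilde e(\Omega)$.

\smallskip
\emph{Step 1: the energy near the defects controls $X$.}
There is $c>0$, depending only on the model and on $\lambda$, such that
\begin{equation}\label{coercive}
e(U)+\lambda M\ge2c(X-2).
\end{equation}
This is clear if $\lambda>0$.
In model (d), we test \eqref{weak} with a bump function supported in $B_{\ep/2}(y)$ and equal to $1$ at $y$. Its Hessian has $L^2$ norm $C/\ep$, so $n_y^2\le Ce(B_{\ep/2}(y))$.
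These balls are disjoint, hence $M\le Ce(U)$, and \eqref{coercive} holds also for $\lambda=0$.

The energy bound now gives $X\le C|\log\ep|$. Therefore
\begin{equation}\label{small}
m=\mathrm{o}(|\log\ep|),\qquad(m+1)\tau\le C\ep|\log\ep|^7,\qquad|\hat\mu|(\Omega)\le C|\log\ep|^3.
\end{equation}
If $m=0$ along a subsequence, the proposition holds with $\mu=0$, by Lemma~\ref{lem:reduction}(b) and \eqref{coercive}. So we assume $m\ge1$.

\smallskip
\emph{Step 2: the second ball construction.}
Let $\Cc_0$ be obtained by merging the closed balls of radius $\tau$ centered at the atoms of $\hat\mu$, and let $\Cc_k$ be the families that it generates. The sum of the radii in $\Cc_k$ is $R_k\coloneqq2^km\tau$.
Let $D$ be a union of balls of $\Cc_{k^*}$ that lie in $\Omega$ at distance greater than $\tau$ from $\partial\Omega$. We claim that
\begin{equation}\label{star}
\tilde e(D)\ge\kappa\,\Theta\,(k^*\log2-Cm),\qquad\text{where}\quad\Theta\coloneqq\min_{0\le k\le k^*}\sum_{B\in\Cc_k,\ B\subset D}|\hat\mu(B)|^2,
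\end{equation}
with $C$ universal.

Merging occurs in at most $m-1$ steps. The remaining steps before level $k^*$ form at most $m$ runs of consecutive steps, of total length at least $k^*-m$.
During a run from level $k$ to level $k'$, each $B\in\Cc_k$ with $B\subset D$ sweeps out an annulus $A\subset D$. This annulus has ratio of radii $2^{k'-k}$, has inner radius at least $\tau$, and contains no atom of $\hat\mu$.
Let $\psi$ be given by Lemma~\ref{lem:annulus} for $A$ and $p\coloneqq\hat\mu(B)$. By Lemma~\ref{lem:reduction}(b),
\[
\int_{\Omega\setminus U}\sigma:\nabla^2\psi\,\ud x\ge2\kappa\ell(2^{k'-k})|p|^2-C|p|.
\]
Since $p\in\Lambda$, we have $|p|\le|p|^2$. So \eqref{dual}, applied to $\sigma\mathbf 1_{\Omega\setminus U}$, gives
\[
\tilde e(A)\ge\kappa|p|^2\max\{(k'-k)\log2-C,\,0\}.
\]
The annuli are disjoint. Summing over the balls and over the runs proves \eqref{star}.

\smallskip
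\emph{Step 3: compactness.}
Let $k_1$ be the largest level with $R_{k_1}\le\sqrt\ep$. By \eqref{small}, $k_1\log2-Cm\ge\frac13|\log\ep|$ for large $n$.
Let $D$ be the union of all balls of $\Cc_{k_1}$ that lie in $\Omega$ at distance greater than $\tau$ from $\partial\Omega$.
By \eqref{star} and the energy bound, $\Theta\le C$. Hence there is a level $k\le k_1$ such that
\[
\mu'\coloneqq\sum_{B\in\Cc_k,\ B\subset D}\hat\mu(B)\delta_{z_B}
\]
has a bounded number of atoms, with bounded weights in $\Lambda$.
Along a subsequence, the weights are constant and the atoms converge in $\overline\Omega$. Let $\mu\in\M_\Lambda(\Omega)$ be the restriction to $\Omega$ of the limit measure.

Fix $w\in C^{1,1}_c(\Omega)$. For large $n$, the balls of $\Cc_k$ outside $D$ do not meet $\spt w$, so
\[
\Big|\int\nabla w\cdot\ud(\hat\mu-\mu')\Big|\le\sqrt\ep\,|\hat\mu|(\Omega)\|\nabla^2w\|_\infty\to0.
\]
By Lemma~\ref{lem:reduction}(b), it follows that
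\begin{equation}\label{conv}
\langle\theta,w\rangle,\quad\langle\theta^\circ,w\rangle,\quad\text{and}\quad\int_{\Omega\setminus U}\sigma:\nabla^2w\,\ud x\quad\text{all converge to}\quad\int\nabla w\cdot\ud\mu.
\end{equation}

\smallskip
\emph{Step 4: the estimate.}
Choose $\rho_0>0$ such that the balls $\overline B_{2\rho_0}(x^j)$ are disjoint, lie in $\Omega$, and contain no limit of atoms of $\mu'$ other than $x^j$. Fix $\rho<\rho_0$.
Let $k_2$ be the largest level with $R_{k_2}\le\rho/8$. For large $n$ we have $k_2\ge k_1$ and
\[
k_2\log2\ge\log\frac{\rho}{16m\tau}\ge\log\frac\rho\ep-C\log X.
\]
The diameters of the balls of $\Cc_{k_2}$ add up to at most $\rho/4$. So for each $j$ there is $s\in(\rho/2,\rho)$ such that $\partial B_s(x^j)$ meets none of these balls.
Let $D$ be the union of those contained in $B_s(x^j)$. For large $n$,
\[
\hat\mu(D)=\hat\mu(B_s(x^j))=\mu'(B_s(x^j))=p^j.
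\]
At every level $k\le k_2$, the vectors $\hat\mu(B)$ with $B\subset D$ thus form a decomposition of $p^j$ in $\Lambda$. Hence $\Theta\ge\varphi(p^j)$, and \eqref{star} with Lemma~\ref{lem:reduction}(a) yields
\begin{equation}\label{inner}
\tilde e(B_\rho(x^j))\ge\kappa\varphi(p^j)\Big(\log\frac\rho\ep-C\frac X{\log X}\Big),
\end{equation}
with $C$ universal.

Next, apply \eqref{conv} and \eqref{dual} to the fixed function $\psi$ associated with $A_{\rho,\rho_0}(x^j)$ and $p^j$. This gives
\begin{equation}\label{outer}
\tilde e(A_{\rho,\rho_0}(x^j))\ge\kappa|p^j|^2\Big(\log\frac{\rho_0}\rho-1\Big)+\mathrm{o}(1).
\end{equation}
Adding \eqref{coercive} to the sums over $j$ of \eqref{inner} and \eqref{outer}, we obtain
\[
\E(\theta)+\lambda M\ge\kappa\Phi(\mu)|\log\ep|+\kappa\sum_j\big(|p^j|^2-\varphi(p^j)\big)\log\frac1\rho+2cX-C\frac{X}{\log X}-C+\mathrm{o}(1),
\]
where $C$ depends on $\mu$, $\lambda$, and $\rho_0$, but not on $\rho$ or $n$.
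The function $cX-CX/\log X$ is bounded below for $X\ge2$, and $X\ge M$. This proves \eqref{key}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:profile}}\label{app:profile}
The following formula is obtained by inversion from Boggio's Green function of the disk (see \cite{GGS}); we verify its properties directly.
Let $F(x)\coloneqq|x-e_1|^2\log\frac{|x-e_1|}{|x-te_1|}$ and
\[
u(x)\coloneqq\begin{cases}\displaystyle\frac\kappa2\big(F(x)-F(-x)\big)-\kappa x_1\Big(2\log|x|+t+\frac t{|x|^2}\Big)&\text{if }|x|>\sqrt t,\\[2mm]
-\kappa(1+t)x_1&\text{if }|x|\le\sqrt t.\end{cases}
\]
For $t=0$ this reduces to $\frac12(\bar v(x-e_1)-\bar v(x+e_1))$.
For $0<t<1$, put $s\coloneqq|x|^2-t$. The identity $|x-te_1|^2=t|x-e_1|^2+(1-t)s$ gives, near $\partial B_{\sqrt t}$,
\[
F(x)=-\frac12|x-e_1|^2\log t-\frac{1-t}{2t}s+\mathrm{O}(s^2),\qquad2\log|x|+\frac t{|x|^2}=\log t+1+\mathrm{O}(s^2).
\]
These expansions also hold for $t=1$, when $F=0$.
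Hence $u=-\kappa(1+t)x_1+\mathrm{O}(s^2)$ near the circle, and $u\in H^2_\loc(\R^2)$ for every $t$.

Set $\vartheta^t\coloneqq\Delta^2u$, which is odd.
The product of a harmonic function with $x_1$ or with $|x\pm e_1|^2$ is biharmonic. Therefore
\[
\zeta\coloneqq\vartheta^t-\tfrac12(\delta_{e_1}-\delta_{-e_1})
\]
is supported in $\overline B_{\sqrt t}$, and $\zeta=0$ if $t=0$. In particular, $\vartheta^t\in H^{-2}(\R^2)$ is supported in $\overline B_1$.

For $|x|\ge2$, uniformly in $t$,
\[
\log\frac{|x-e_1|}{|x-te_1|}=-(1-t)\frac{x_1}{|x|^2}-(1-t^2)\frac{x_1^2-x_2^2}{2|x|^4}+\mathrm{O}(|x|^{-3}).
\]
So $F(x)-F(-x)=-2(1-t)x_1+\mathrm{O}(1/|x|)$, and
\[
u=-\kappa x_1(2\log|x|+1)+\mathrm{O}(1/|x|)=-\partial_1\bar v+\mathrm{O}(1/|x|).
\]
Let $q$ be the moment of $\vartheta^t$. Since $\vartheta^t$ is odd, its charge and its second moments vanish, and $\bar v*\vartheta^t=-q\cdot\nabla\bar v+\mathrm{O}(1/|x|)$.
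The function $u-\bar v*\vartheta^t$ is biharmonic in $\R^2$ and has polynomial growth, so it is a polynomial. At infinity it equals $(q-e_1)\cdot\nabla\bar v+\mathrm{O}(1/|x|)$.
This forces $q=e_1$ and $u=\bar v*\vartheta^t$, which proves (b).

It follows that $\zeta$ annihilates affine functions.
For $t>0$, a function in $H^2_\loc(\R^2)$ that vanishes in $B_{\sqrt t}$ is the limit of its dilations, and these can be chosen to vanish near $\overline B_{\sqrt t}$. So $\zeta$ annihilates such a function too, which proves (a).
Finally, (a) applied to $u$ gives $S(\vartheta^t)=\frac12u(e_1)=\kappa(\log\frac{1+t}2-t)$.\qed

\section{Proof of Lemma~\ref{lem:annulus}}\label{app:annulus}
Assume $z=0$ and let $\psi(x)\coloneqq2\kappa g(|x|)\,p\cdot x$, where
\[
g(s)\coloneqq\log\frac bs-\frac{(b^2-s^2)(s^2+a^2)}{2s^2(a^2+b^2)}\qquad\text{for }a\le s\le b,
\]
and $g$ is extended by constants. Then $g(a)=\ell(b/a)$ and $g(b)=0$. On $[a,b]$,
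\[
g'(s)=-\frac{(b^2-s^2)(s^2-a^2)}{s^3(a^2+b^2)},\qquad g''(s)+\frac3sg'(s)=\frac4{a^2+b^2}-\frac2{s^2}.
\]
Thus $g'$ vanishes at $a$ and $b$, and $s|g'|+s^2|g''|\le C$. It follows that $\psi\in C^{1,1}(\R^2)$ and $\|\nabla^2\psi\|_\infty\le C|p|/a$.
Since $\Delta\psi=2\kappa(g''+3g'/s)\,p\cdot x$ with $s=|x|$, and $\psi$ has compact support,
\[
\int|\nabla^2\psi|^2\,\ud x=\int|\Delta\psi|^2\,\ud x=4\pi\kappa^2|p|^2\int_a^bs^3\Big(\frac4{a^2+b^2}-\frac2{s^2}\Big)^2\ud s=2\kappa\ell(b/a)|p|^2.
\]
Integrating $\frac12|\sigma'|^2\ge\sigma':\nabla^2\psi-\frac12|\nabla^2\psi|^2$ over the annulus gives \eqref{dual}.\qed

\end{document}
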